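\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{ttt}{Theorem}
\newtheorem{llll}[ttt]{Lemma}
\newtheorem{ddd}[ttt]{Definition}
\newtheorem{qqq}[ttt]{Question}
\newtheorem{cccc}[ttt]{Corollary}

\newcommand{\bp}{\noindent\textbf{Proof. }}
\newcommand{\br}{\noindent\textbf{Remark. }}
\newcommand{\ep}{\hspace{\stretch{1}}$\square$\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iD}{\mathcal{D}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cofN}{\mathrm{cof}(\mathcal{N})}
\newcommand{\rs}{{\upharpoonright}}

\title{Iterated perfect sets decide whether less than $2^{\omega}$ many translates of a compact set may cover the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
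We determine the compact sets $C\subset\RR$ for which it can be forced that less than $2^\omega$ many translates of $C$ cover $\RR$. The obstruction used by Darji and Keleti is a perfect set that meets every translate of $C$ in a countable set. It is the first of $\omega_1$ many obstructions, which together give an exact criterion. We prove in $ZFC$ that all of them are needed: each one is the first to apply to some compact nullset. In particular, the converse of the Darji--Keleti criterion is false. We also prove that the sets in question form a complete $\mathbf{\Pi}^1_2$ family, so no Borel notion of dimension can describe them. Both results come from a construction that encodes a whole translation invariant covering problem in a single compact nullset.
\end{abstract}

\insert\footins{\footnotesize{MSC codes: Primary 03E17, 03E15; Secondary 03E35, 28A05}}
\insert\footins{\footnotesize{Key Words: compact, nullset, translate, cover, iterated perfect set, Sacks model}}

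\bigskip

For a compact set $C\subset\RR$ let $\cov(C)$ be the least number of translates of $C$ that cover $\RR$. The goal of this note is to decide for which $C$ we can force $\cov(C)<2^\omega$. Compact sets are nonempty, and they are reinterpreted in forcing extensions.

Gruenhage showed that $\cov(C)=2^\omega$ for the ternary Cantor set. Darji and Keleti \cite{DK} proved the same for every compact set of packing dimension less than $1$, by finding a perfect set that meets each translate in a countable set. Elekes \cite{E} and Elekes and Stepr\=ans \cite{ES} showed that there is no such perfect set for the Erd\H os--Kakutani nullset $C_0$, and that $\cov(C_0)\le\cofN$, which is consistently less than $2^\omega$. Here $\cofN$ is the cofinality of the null ideal. M\'ath\'e \cite{M} obtained the same bound for a set of Hausdorff dimension $0$, answering a question of Mauldin. Other groups are treated in \cite{ET,A}, and the least possible value for a nullset in \cite{Ci}. These results do not locate the dividing line, and they do not tell whether the perfect set is the only obstruction.

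The dividing line is given in Theorem \ref{crit}, which is an application of the known theory of the Sacks model. The main results are Theorems \ref{transfer}, \ref{hier} and \ref{compl}. They show that no part of the criterion can be omitted, and that there is no criterion of lower complexity.

\bigskip
\bigskip

Let $\CC=\{0,1\}^\omega$ be the Cantor group. For $x\in\CC^\alpha$ and $\beta\le\alpha$ write $\pi_\beta(x)=x\rs\beta$. We use the following form of iterated perfect sets, taken from Ciesielski and Pawlikowski \cite{CP}; see also Kanovei \cite{K}.

\begin{ddd}\upshape
Let $1\le\alpha<\omega_1$. An \emph{$\alpha$-prism} is the range of a continuous map $h:\CC^\alpha\to\CC^\alpha$ such that for all $x,y$ and all $\beta\le\alpha$
\[
h(x)\rs\beta=h(y)\rs\beta\iff x\rs\beta=y\rs\beta .
\]
\end{ddd}

The $1$-prisms are the perfect subsets of $\CC$. We need four facts from \cite{CP}; for the first three see Sections 3.1 and 3.2 there. Let $E$ be an $\alpha$-prism.

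\begin{itemize}
\item[(P1)] If $1\le\xi\le\alpha$ then $\pi_\xi[E]$ is a $\xi$-prism. If $E'\subset\pi_\xi[E]$ is a $\xi$-prism then $\{x\in E:x\rs\xi\in E'\}$ is an $\alpha$-prism.

\item[(P2)] (Fusion.) For $k<\omega$ let $\iD_k$ be a family of subprisms of $E$ that is closed under taking subprisms and has a member inside every subprism of $E$. Then $E$ has a subprism which, for every $k$, is covered by $2^k$ pairwise disjoint members of $\iD_k$.

\item[(P3)] If $f$ is a continuous map from $E$ to a Polish space, then there are a subprism $E'$ and a $\xi\le\alpha$ such that $f(x)=f(y)\iff x\rs\xi=y\rs\xi$ for all $x,y\in E'$.

\item[(P4)] The axiom $CPA$ holds in the iterated Sacks model, and it implies $2^\omega=\omega_2$ and the following. Let $\mathcal E$ be a family of perfect subsets of $\RR$ such that every continuous injection from a prism to $\RR$ maps some subprism onto a member of $\mathcal E$. Then $\omega_1$ many members of $\mathcal E$ cover all but at most $\omega_1$ many reals.
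\end{itemize}

By the \emph{Sacks extension} we mean the model obtained by forcing $CH$ and then iterating Sacks forcing $\omega_2$ times with countable support.

\begin{ddd}\upshape
Let $\iF$ be a family of closed subsets of a Polish space $X$, and let $\cov(\iF)$ be the least number of its members that cover $X$. An \emph{$\alpha$-witness} for $\iF$ is a continuous map $f:\CC^\alpha\to X$ that maps no $\alpha$-prism into a member of $\iF$. The \emph{rank} of $\iF$ is the least $\alpha$ for which there is an $\alpha$-witness, and it is $\infty$ if there is none. The witnesses and the rank of a compact set $C\subset\RR$ are those of the family of its translates.
\end{ddd}

If $\iF$ has no $\alpha$-witness, then every continuous map from an $\alpha$-prism to $X$ sends a subprism into a member of $\iF$. To see this, compose it with the map $h$ that defines the prism.

A compact set $C$ has rank $1$ if and only if some perfect set $P$ meets every translate of $C$ in a countable set. Indeed, an embedding of $\CC$ into such a $P$ is a $1$-witness. Conversely, if $f$ is a $1$-witness then all the sets $f^{-1}(C+x)$ are countable. So the range of $f$ is uncountable, and any perfect subset of it will do as $P$.

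The next lemma belongs to the theory of iterated Fubini powers, which Zapletal \cite{Z1,Z2} used to show that the Sacks model is optimal for making a cardinal invariant less than $2^\omega$. For closed sets there is a short direct proof.

\begin{llll}\label{fat}
If $\CC^\alpha$ is the union of less than $2^\omega$ many closed sets, then one of them contains an $\alpha$-prism.
\end{llll}

\bp Let $\kappa<2^\omega$ be infinite and at least the number of the sets. Let $\xi\le\eta\le\alpha$, $u\in\CC^\xi$ and $B\subset\CC^\eta$. Call $B$ \emph{small over $u$} if there is a function $\Phi$, whose values are subsets of $\CC$ of size at most $\kappa$, such that every $y\in B$ extending $u$ satisfies $y_\zeta\in\Phi(y\rs\zeta)$ for some $\zeta\in[\xi,\eta)$. Otherwise $B$ is \emph{large over $u$}.

A union of $\kappa$ sets that are small over $u$ is small over $u$. The set $\CC^\alpha$ is large over the empty sequence, since $\Phi$ can be avoided coordinate by coordinate. Hence so is one of our closed sets, say $F$. Moreover, for $\xi\le\theta\le\eta$,
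\begin{equation}\label{fub}
B\text{ is large over }u\iff\{v\in\CC^\theta:B\text{ is large over }v\}\text{ is large over }u .
\end{equation}
Indeed, if $\Phi$ shows that $B$ is small over $u$, then it shows the same over every $v\supset u$ that avoids $\Phi$ on $[\xi,\theta)$. Conversely, use below $\theta$ the function given for the set on the right, and above each remaining $v$ the function given for $B$ over $v$.

Call $B$ \emph{fat} if it is nonempty and large over every initial segment of each of its points. Fat sets have the following properties.

(a) \emph{A set $B$ that is large over $\emptyset$ has fat subsets of arbitrarily small diameter.} By additivity we may assume that $B$ has small diameter. Remove from $B$ the countably many sets $R_\theta=\{y\in B:B\text{ is small over }y\rs\theta\}$. Let $u$ be empty or an initial segment of a remaining point. If $\theta$ is at most the length of $u$, then $R_\theta$ contains no extension of $u$. Otherwise $R_\theta$ is small over $u$ by (\ref{fub}). So what remains is large over $u$.

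(b) \emph{If $B$ is fat then so is $\pi_\beta[B]$, and if $W\subset\pi_\beta[B]$ is fat then so is $\{y\in B:y\rs\beta\in W\}$.} This follows from (\ref{fub}).

(c) \emph{If $B,B'\subset\CC^\alpha$ are fat, $\beta<\alpha$ and $\pi_\beta[B]=\pi_\beta[B']$, then they have fat subsets which again have equal projections to $\CC^\beta$, and whose $\beta$th coordinates lie in disjoint clopen sets.} Fix $u\in\pi_\beta[B]$. Let $L$ be the set of those $a\in\CC$ for which $\{y\in B:y_\beta\in U\}$ is large over $u$ for every clopen $U\ni a$. Then $\{y\in B:y_\beta\notin L\}$ is small over $u$, so $|L|>\kappa$. The same holds for $B'$. Thus there are disjoint clopen sets $U,U'$ such that $\{y\in B:y_\beta\in U\}$ and $\{y\in B':y_\beta\in U'\}$ are large over $u$. By (a), (b) and additivity, one pair $U,U'$ works for all $u$ in a fat set $W$. Restrict the two sets by the condition $y\rs\beta\in W$. The results are fat by (\ref{fub}).

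Enumerate $\alpha\times\omega$ and let $A_k$ consist of its first $k$ elements. For distinct $s,t\in2^{A_k}$ let $\beta(s,t)$ be the least $\beta$ such that $s$ and $t$ differ at some $(\beta,n)$. A system $(B_s)_{s\in2^{A_k}}$ of fat subsets of $F$ is \emph{coherent} if $\pi_{\beta(s,t)}[B_s]=\pi_{\beta(s,t)}[B_t]$ whenever $s\ne t$. In such a system we may shrink one $B_s$ to any fat subset $B'$, provided that we replace each other $B_t$ by
\[
\{y\in B_t:\ y\rs\beta(s,t)\in\pi_{\beta(s,t)}[B']\}.
\]
These sets are fat by (b). To check coherence, let $t,t'\ne s$ be distinct. If $\beta(s,t)\ge\beta(t,t')$, then both new sets have the same projection to $\CC^{\beta(t,t')}$ as $B'$. Otherwise $\beta(s,t)=\beta(s,t')$, and both were cut down by the same condition.

Start with a fat $B_\emptyset\subset F$. Given the system for $k$, put $B_s=B_{s\rs A_k}$ for $s\in2^{A_{k+1}}$. This system is coherent. By finitely many shrinkings, using (a) and (c), arrange that all diameters are at most $2^{-k}$, and that for $s\ne t$ the $\beta(s,t)$th coordinates of $B_s$ and $B_t$ lie in disjoint clopen sets. Let $h(x)$ be the only point of $\bigcap_k\overline{B_{x\rs A_k}}$. Then $h:\CC^\alpha\to F$ is continuous. By coherence, $x\rs\beta=y\rs\beta$ implies $h(x)\rs\beta=h(y)\rs\beta$. If also $x_\beta\ne y_\beta$, then $h(x)_\beta\ne h(y)_\beta$. So the range of $h$ is a prism.
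\ep

All our families $\iF$ have a Borel parametrization. For such a family and a fixed $\alpha$, the statement ``$f$ is an $\alpha$-witness'' is $\mathbf{\Pi}^1_1$, because it quantifies only over the parameter and the map $h$. So a witness remains a witness in every forcing extension. Applying Lemma \ref{fat} there to the preimages of the members of a cover, we obtain:
\begin{equation}\label{abs}
\text{if $\cov(\iF)<2^\omega$ in some forcing extension, then $\iF$ has rank $\infty$.}
\end{equation}

\begin{ttt}\label{crit}
The following are equivalent for a compact set $C\subset\RR$.
\begin{itemize}
\item[(i)] $\cov(C)<2^\omega$ in some forcing extension.
\item[(ii)] $\cov(C)\le\omega_1$ in every forcing extension that satisfies $CPA$.
\item[(iii)] $C$ has rank $\infty$.
\end{itemize}
\end{ttt}

\bp The Sacks extension shows that (ii) implies (i), and (i) implies (iii) by (\ref{abs}). Coding $\alpha$ by a real, we see that (iii) is a $\mathbf{\Pi}^1_2$ property of $C$. By Shoenfield's theorem it persists to every extension. Now (ii) follows from (P4), applied to the family of perfect sets contained in a translate of $C$.
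\ep

\bigskip

The higher ranks do not show up among the classical examples. Let $b_n\ge2$ be integers, $q_0=1$ and $q_{n+1}=q_nb_n$. Given nonempty sets $D_n\subset\{0,\dots,b_n-1\}$, we call
\[
\Big\{\sum_{n=0}^\infty\frac{d_n}{q_{n+1}}:\ d_n\in D_n\text{ for all }n\Big\}
\]
a \emph{digit set}. Both the ternary Cantor set and $C_0$ are of this form. The next proof combines the arguments of \cite{DK} and \cite{ES}. It uses Bartoszy\'nski's theorem \cite[Section 2.3]{BJ} that $\prod_n\ZZ_{b_n}$ is the union of $\cofN$ many \emph{slaloms}, that is, sets $\prod_nS_n$ with $|S_n|\le2^n$.

\begin{ttt}\label{digit}
If $C$ is a digit set, then $C$ has rank $1$ or $\cov(C)\le\cofN$.
\end{ttt}

\bp Let $F_r\subset\RR^r$ be the closed set of those $r$-tuples that lie in a translate of $C$. If some $F_r$ is nowhere dense, then Mycielski's theorem \cite[19.1]{Ke} gives a perfect set that meets every translate in less than $r$ points. So assume that every $F_r$ contains a cube. Then for all large $n$, any $r$ reals have a common translate inside $C+\ZZ/q_n$. Merging consecutive digits, we may assume that this holds for every $n\ge1$ with $r=6\cdot2^n$.

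Fix a slalom $\prod_nS_n$ and an $n\ge1$. Let $x$ translate all the points $(d+j/2)/q_{n+1}$, where $d\in S_n$ and $0\le j\le5$, into $C+\ZZ/q_n$. Put $e=\lceil q_{n+1}x\rceil$. For $m=d+e$ and for $m=d+e+1$, one of the translated points lies strictly between $m/q_{n+1}$ and $(m+1)/q_{n+1}$, so $m\bmod b_n\in D_n$. Let $e_n=e\bmod b_n$. Adding digit by digit with carries, we see that $\sum_{n\ge1}e_n/q_{n+1}$ translates every number with digits in the slalom into $C+\ZZ/q_1$. So $\cofN$ many translates of $C$ cover $[0,1]$, and hence $\RR$.
\ep

\bigskip

In general, one compact set can do the work of an entire family. We use half of the digits of a point to name a member of the family, and the other half to name an element of that member.

\begin{ttt}\label{transfer}
Let $\iF$ be a nonempty translation invariant family of compact subsets of $\CC$ that is closed in the Hausdorff metric. Then there exists a compact nullset $C_\iF\subset\RR$ that has the same rank as $\iF$ and satisfies
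\[
\cov(\iF)\le\cov(C_\iF)\le\max\{\cov(\iF),\cofN\}.
\]
\end{ttt}

\bp For each $n$ we choose an even number $b_n$ and two sets $J_n^0,J_n^1\subset\RR/\ZZ$. They will be unions of arcs $I_{n,d}=[d/b_n,(d+1)/b_n]$, $d\in\ZZ_{b_n}$, and their distance will be at least $2/b_n$. For every $S\subset\ZZ_{b_n}$ with $|S|\le2^{n+1}$ we require the following.
\begin{itemize}
\item[(E)] If $n$ is even, then $J_n^1=J_n^0+1/2$, and there is an $e$ such that for each $d\in S$ the arc $I_{n,d+e}\cup I_{n,d+e+1}$ lies in $J_n^0$ or in $J_n^1$.
\item[(O)] If $n$ is odd, then $J_n^0\cup J_n^1$ has measure at most $2/3$, and for both $i=0,1$ there is an $e$ such that $I_{n,d+e}\cup I_{n,d+e+1}\subset J_n^i$ for all $d\in S$.
\end{itemize}

For even $n$ take $b_n>6\cdot2^{n+1}$ and $J_n^0=[1/b_n,1/2-1/b_n]$. Each $d$ excludes only six values of $e$.

For odd $n$ let $r=2^{n+3}$, and colour $\ZZ_b$ at random with three colours. A nonempty set of at most $r$ residues has at least $b/r^2$ pairwise disjoint translates. So the probability that some such set has no translate entirely of some prescribed colour is at most $3b^r(1-3^{-r})^{b/r^2}$. Choose an even $b=b_n$ that makes this less than $1$, and fix a colouring for which the event fails. Name the two least frequent colours $0$ and $1$. Let $J_n^i$ be the union of those $I_{n,d}$ for which $d-1$, $d$ and $d+1$ all have colour $i$. Translating $S+\{-1,0,1,2\}$ into colour $i$ gives (O).

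Let $q_0=1$, $q_{n+1}=q_nb_n$ and
\[
D=\{y\in[0,2]:\ q_ny\bmod1\in J_n^0\cup J_n^1\text{ for all }n\}.
\]
This set is compact. Apart from countably many points, the $n$th condition restricts only the $n$th digit of $y$, so $D$ is null by (O). For $y\in D$ let $i_n(y)$ be the index $i$ with $q_ny\bmod1\in J_n^i$. The maps
\[
u(y)=(i_{2k}(y))_{k<\omega}\qquad\text{and}\qquad v(y)=(i_{2k+1}(y))_{k<\omega}
\]
from $D$ to $\CC$ are continuous. Fix a continuous map $z\mapsto K_z$ from $\CC$ onto the space of all compact subsets of $\CC$, and define
\begin{equation}\label{defC}
C_\iF=\{y\in D:\ K_{v(y)}\in\iF\text{ and }u(y)\in K_{v(y)}\}.
\end{equation}
This is a compact nullset. Define also $\iota:\CC\to\RR$ by $\iota(a)=\sum_ka(k)/(2q_{2k})$.

\medskip
\noindent\emph{Claim 1. For every $x\in\RR$, the set $\iota^{-1}(C_\iF+x)$ lies in a member of $\iF$.}

Suppose that $y=\iota(a)-x$ and $y'=\iota(a')-x$ are in $C_\iF$. Since the $b_n$ are even, the terms with $2k<n$ contribute integers to $q_n(y-y')$. The terms with $2k>n$ contribute at most $1/b_n$ in absolute value. So modulo $1$, the number $q_n(y-y')$ is within $1/b_n$ of $0$ if $n$ is odd, and within $1/b_n$ of $(a(k)-a'(k))/2$ if $n=2k$. By (E) and the separation of $J_n^0$ from $J_n^1$, we get $v(y)=v(y')$ and $u(y)+a=u(y')+a'$. Keeping $a'$ fixed, every such $a$ lies in $K_{v(y')}+u(y')+a'$, which belongs to $\iF$.

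\medskip
Call a compact set $Q\subset[0,1]$ \emph{thin} if for every $n$ there is a set $S_n$ of at most $2^{n+1}$ residues such that the arcs $I_{n,d}$, $d\in S_n$, cover $q_nQ\bmod1$.

\medskip
\noindent\emph{Claim 2. If $Q$ is thin, then there is a continuous $\varphi:Q\to\CC$ such that $\varphi^{-1}(K)$ lies in a translate of $C_\iF$ for every $K\in\iF$.}

For even $n$ fix $e_n\in\{0,\dots,b_n-1\}$ given by (E) for $S_n$. Let $z\in\CC$. For $n=2k+1$ let $e_n$ be given in the same way by (O), with $i=z(k)$. Put $g_z=\sum_ne_n/q_{n+1}\in[0,1]$. Modulo $1$ we have $q_ng_z\in I_{n,e_n}$, so
\[
q_ny\in I_{n,d}\quad\Longrightarrow\quad q_n(y+g_z)\in I_{n,d+e_n}\cup I_{n,d+e_n+1}.
\]
Hence for $y\in Q$ we have $y+g_z\in D$ and $v(y+g_z)=z$, while $\varphi(y)=u(y+g_z)$ does not depend on $z$. If $K=K_z\in\iF$, then $\varphi^{-1}(K)+g_z\subset C_\iF$.

\medskip
Claim 1 gives the first inequality. The numbers with digits in a given slalom form a thin set, so Claim 2 gives the second.

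By Claim 1, if $f$ is an $\alpha$-witness for $\iF$, then $\iota\circ f$ is one for $C_\iF$. Suppose now that $\iF$ has no $\alpha$-witness, and let $f:\CC^\alpha\to\RR$ be continuous. Restricting $f$ to a prism and adding a constant, we may assume that its range is in $[0,1]$. Apply (P2) with $\iD_n$ consisting of the subprisms whose image has diameter less than $1/q_{n+1}$. We obtain a prism $E$ such that $f[E]$ is thin. Let $\varphi$ be given by Claim 2. Then $\varphi\circ f$ maps a subprism of $E$ into a member of $\iF$, and $f$ maps this subprism into a translate of $C_\iF$. So $C_\iF$ has no $\alpha$-witness either.
\ep

\bigskip

We are now ready to show that every rank occurs.

\begin{ttt}\label{hier}
For every $1\le\alpha<\omega_1$ there exists a compact nullset of rank exactly $\alpha$.
\end{ttt}

\bp The topological groups $\CC^\alpha$ and $\CC$ are isomorphic. So by Theorem \ref{transfer} it is enough to find a closed invariant family of rank $\alpha$ in $\CC^\alpha$. We would like to take the compact sets on which some coordinate is a function of the earlier ones. This family is not closed, so we use a quantitative substitute, modelled on the Schreier family.

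Let $A_\ell\subset\alpha\times\omega$ be as in the proof of Lemma \ref{fat}, and fix $\beta<\alpha$. For a compact $K\subset\CC^\alpha$ and $a\in K$ put
\[
V_\ell(a)=\{a'_\beta\rs\ell:\ a'\in K\text{ agrees with }a\text{ on }A_\ell\cap(\beta\times\omega)\}.
\]
Let $\iF_\beta$ consist of those $K$ for which, whenever $a\in K$, $n\le\ell$ and $|V_\ell(a)|>2^n$, all members of $V_\ell(a)$ have the same first $n$ terms. For each $\ell$ this is a clopen and translation invariant condition on $K$. Enumerate $\alpha$ as $\{\beta_k:k<\omega\}$, allowing repetitions, and let
\[
\iF=\bigcup_{k<\omega}\{K\in\iF_{\beta_k}:\text{ all points of $K$ agree on }A_k\}.
\]
Every term of this union is closed and contains the singletons, and the diameters tend to $0$ as $k\to\infty$. So $\iF$ is closed and invariant.

If $a\in K\in\iF_\beta$, then $\{a'_\beta:a'\in K,\ a'\rs\beta=a\rs\beta\}$ is finite. Otherwise choose $n$ so that two of its points differ in the first $n$ terms. For large $\ell$ we would have $|V_\ell(a)|>2^n$, a contradiction. In a prism all such sets are uncountable. So no member of $\iF$ contains a prism, and the identity map is an $\alpha$-witness.

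Now let $1\le\gamma<\alpha$ and let $f:\CC^\gamma\to\CC^\alpha$ be continuous. We claim that
\begin{equation}\label{graph}
\text{for some $\gamma$-prism $E$ and $\beta<\alpha$, on $E$ the value $f(x)\rs\beta$ determines $f(x)_\beta$.}
\end{equation}
Suppose not. Say that a prism has \emph{index $\xi$ at $\beta$} if on it $f(x)\rs\beta=f(y)\rs\beta$ is equivalent to $x\rs\xi=y\rs\xi$. We show by induction on $\beta\le\alpha$ that this implies $\xi\ge\beta$. Let $\beta'<\beta$. By (P3) some subprism has an index $\xi'$ at $\beta'$, and $\xi'\ge\beta'$ by induction. Since $f(x)\rs\beta$ determines $f(x)\rs\beta'$, we have $\xi'\le\xi$. Equality would mean that $f(x)\rs\beta'$ determines $f(x)\rs\beta$, and in particular $f(x)_{\beta'}$, which we have excluded. So $\xi>\beta'$, and the induction is complete. But by (P3) some prism has an index $\xi\le\gamma<\alpha$ at $\alpha$. This contradiction proves (\ref{graph}).

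Take $E$ and $\beta=\beta_k$ as in (\ref{graph}). Shrinking $E$, we may assume that all points of $f[E]$ agree on $A_k$. By compactness, for every $n$ there is an $\ell_n$ such that any two points $a,a'\in f[E]$ that agree on $A_{\ell_n}\cap(\beta\times\omega)$ satisfy $a_\beta\rs n=a'_\beta\rs n$. By (P2) there is a subprism $E'$ on which $f(x)_\beta\rs\ell_n$ takes at most $2^n$ values, for every $n$. Let $K=f[E']$, $a\in K$ and $n\le\ell$. If $\ell\le\ell_n$, then $|V_\ell(a)|\le2^n$. If $\ell\ge\ell_n$, then the members of $V_\ell(a)$ have the same first $n$ terms. Hence $K\in\iF$, and $f$ is not a witness.
\ep

Taking $\alpha=2$, we see that the property of $C_0$ proved in \cite{E} does not by itself allow a small cover.

\begin{cccc}
There exists a compact nullset $C\subset\RR$ such that every perfect set meets some translate of $C$ in an uncountable set, and yet $\cov(C)=2^\omega$ in the ground model and in every forcing extension.
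\end{cccc}

\bigskip

The theorem of Darji and Keleti and the question of Mauldin suggest that some finer notion of dimension might replace the rank. The last theorem rules this out. Completeness is meant with respect to Borel reductions. The device of bounding a branch of a tree by the enumeration of a set of integers is known from other completeness proofs, such as the one for tall ideals in \cite{GH}.

\begin{ttt}\label{compl}
The compact nullsets $C\subset\RR$ for which $\cov(C)<2^\omega$ can be forced form a complete $\mathbf{\Pi}^1_2$ set. Moreover, no $\mathbf{\Pi}^1_2$ family of compact sets contains all nullsets of rank $1$ and no nullset of rank $\infty$.
\end{ttt}

\bp Being null is a Borel property, so the set is $\mathbf{\Pi}^1_2$ by Theorem \ref{crit} and its proof. For a tree $T$ on $2\times\omega$ and $z\in\CC$ let $T(z)=\{w:(z\rs|w|,w)\in T\}$. Call $T$ \emph{full} if $T(z)$ has an infinite branch for every $z$. By the normal form of $\mathbf{\Pi}^1_2$ sets, the full trees form a complete $\mathbf{\Pi}^1_2$ set. For both statements it is therefore enough to find a Borel map $T\mapsto C_T$ into the compact nullsets such that $C_T$ has rank $\infty$ if $T$ is full, and rank $1$ otherwise.

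For distinct $a,a'\in\CC$ let $\Delta(a,a')$ be the first place where they differ. For $K\subset\CC$ let $\Delta(K)$ be the set of these numbers for $a,a'\in K$. Let $(s_n)_{n<\omega}$ list the finite binary sequences without repetition. Let $\iF_T$ consist of the compact sets $K$ for which the finite or infinite set $\Delta(K)=\{n_0<n_1<\cdots\}$ has the following property:
\begin{quote}
whenever $k\ge1$, $j\ge2^k$ and $n_j$ exists, we have $|s_{n_j}|\ge k$, and there is a $w\in\omega^k$ such that $(s_{n_j}\rs k,w)\in T$ and $w(i)\le n_{2^i}$ for all $i<k$.
\end{quote}
This family is translation invariant and contains the singletons. The map $K\mapsto\Delta(K)$ is continuous, and a failure of the property is seen from finite parts of $T$ and $\Delta(K)$. So $\{(T,K):K\in\iF_T\}$ is closed. Let $C_T=C_{\iF_T}$. By (\ref{defC}) the set $\{(T,y):y\in C_T\}$ is closed, hence $T\mapsto C_T$ is Borel. It remains to compute the rank of $\iF_T$.

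Suppose first that $T(z)$ has no infinite branch. Let $P$ be the perfect set of those $a\in\CC$ that vanish outside $\{n:s_n\subset z\}$. If $K\in\iF_T$ and $K\cap P$ is infinite, then $s_{n_j}\subset z$ for infinitely many $j$. So $T(z)$ has arbitrarily long elements bounded by the function $i\mapsto n_{2^i}$, contrary to K\"onig's lemma. Hence $\iF_T$ has rank $1$.

Suppose now that $T$ is full. We use two auxiliary families of rank $\infty$.

For $A\subset\omega$ consider the compact sets $K$ such that $\Delta(K)$ is contained in $A$ or disjoint from $A$. By a theorem of Geschke, Kojman, Kubi\'s and Schipperus \cite{GKKS}, in the Sacks extension $\CC$ is covered by $\omega_1$ many homogeneous sets for every continuous colouring of its pairs with two colours. Colour a pair according to whether $\Delta(a,a')\in A$. The closure of a homogeneous set is homogeneous, so our family has rank $\infty$ by (\ref{abs}).

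For $g\in\omega^\omega$ let $Z_g$ be the set of those $z$ for which $T(z)$ has an infinite branch that is everywhere at most $g$. It is closed by K\"onig's lemma. In the Sacks extension $T$ is still full, by Shoenfield's theorem, and there is a dominating family of size $\omega_1$. So $\{Z_g:g\in\omega^\omega\}$ also has rank $\infty$ by (\ref{abs}).

Let $f$ be a continuous map from a prism to $\CC$. We need a subprism whose image is in $\iF_T$. Constant maps cause no trouble, so by (P3) and (P1) we may assume that $f$ is injective. Let $\iD_k$ consist of the subprisms $E$ for which all the $s_n$ with $n\in\Delta(f[E])$ extend one and the same sequence of length $k$. Every subprism contains a member of $\iD_k$. Indeed, apply the first auxiliary family to each of the sets $A=\{n:s_n\supset\sigma\}$, $\sigma\in2^k$, and note that $\Delta(f[E])$ is always infinite.

By (P2) there is a prism $E_1$ that is covered, for every $k$, by finitely many disjoint members of $\iD_k$. For $x\in E_1$ let $z_k(x)\in2^k$ be the sequence belonging to the member that contains $x$. The images of these members are disjoint compact sets. So there is an $m_k$ such that for distinct $x,y\in E_1$
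\begin{equation}\label{near}
n=\Delta(f(x),f(y))\ge m_k\quad\Longrightarrow\quad s_n\supset z_k(x).
\end{equation}
Taking $y$ close to $x$ we see that $z_k(x)\subset z_{k+1}(x)$. Thus $z(x)=\bigcup_kz_k(x)$ defines a continuous map from $E_1$ to $\CC$. By the second auxiliary family there are a subprism $E_2$ and a $g$ such that $z[E_2]\subset Z_g$.

Put $\ell_k=\max\{m_k,g(k)\}$. By (P2) there is a subprism $E_3\subset E_2$ on which $f(x)\rs\ell_k$ takes at most $2^k$ values, for every $k$. Let $K=f[E_3]$ and $\Delta(K)=\{n_0<n_1<\cdots\}$. Less than $2^k$ elements of $\Delta(K)$ are below $\ell_k$, so $n_j\ge\ell_k$ for $j\ge2^k$. For such a $j$, (\ref{near}) gives $s_{n_j}\supset z(x)\rs k$ for some $x\in E_3$. The tree $T(z(x))$ has a branch $w$ with $w(i)\le g(i)\le\ell_i\le n_{2^i}$ for all $i$. Therefore $K\in\iF_T$, and $\iF_T$ has rank $\infty$.
\ep

\br Hausdorff and packing dimension, as functions of a compact set, are measurable with respect to the $\sigma$-algebra generated by the analytic sets \cite{MM}. This $\sigma$-algebra consists of $\mathbf{\Pi}^1_2$ sets. So no Borel condition on countably many quantities of this kind can tell rank $1$ from rank $\infty$.

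\medskip

\br The bound $\cofN$ of Theorem \ref{digit} does not hold for all sets of rank $\infty$. Let $\iF$ consist of the compact sets $K$ for which all elements of $\Delta(K)$ have the same parity. We saw above that $\iF$ has rank $\infty$. Its covering number is the homogeneity number $\mathfrak{hm}$, and $2^\omega\le\mathfrak{hm}^+$ \cite{GKKS,GGK}. So $\omega_1$ many translates of $C_\iF$ cover $\RR$ under $CPA$, but they never do when $2^\omega\ge\omega_3$, although this is consistent with $\cofN=\omega_1$.

\medskip

This leads to a finer problem, which we have not solved.

\begin{qqq}
For which compact sets $C$ can we force $\cov(C)\le\omega_1$ together with an arbitrarily large continuum?
\end{qqq}

\end{document}
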